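\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiter\ip{\langle}{\rangle}
\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}
\DeclarePairedDelimiter\nint{\lfloor}{\rceil}
\DeclareMathOperator*{\IPlim}{IP-lim}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Fin}{\mathcal F}
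\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\inv}{^{-1}}
\newcommand{\va}{{\vec\alpha}}
\newcommand{\vb}{{\vec\beta}}
\newcommand{\PE}[1]{F^{\otimes #1}}
\newcommand{\kle}{\sqsubseteq}

\begin{document}
\title[A short proof of nilpotent IP polynomial recurrence]
{A short proof of the nilpotent IP polynomial\\ multiple recurrence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short self-contained proof of Zorin-Kranich's multiple recurrence theorem for FVIP systems in nilpotent groups, in its full multiparameter form.
The main tools are the Schur product theorem, which reduces relative multiple mixing to an inequality for positive kernels, and a well-ordering of cosets that takes the place of PET weight vectors.
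\end{abstract}
\maketitle

\section{Introduction}
Furstenberg \cite{Fur77} deduced Szemer\'edi's theorem from a multiple recurrence theorem, which he and Katznelson extended to commuting transformations \cite{FK78} and then to IP-systems \cite{FK85}.
Polynomial iterates were treated by Bergelson and Leibman \cite{BL96}, and nilpotent groups of transformations by Leibman \cite{Lei98}.

The IP and the polynomial theories met in the work of Bergelson, Furstenberg, and McCutcheon \cite{BFM96,BM00}.
Their methods rest on a finite generation property, which was later isolated in the notion of an \emph{FVIP system} \cite{BHM06,McC05}.
Zorin-Kranich \cite{ZK14} carried multiple recurrence along FVIP systems over to nilpotent groups.

The purpose of this article is to give a simpler proof of the main result of \cite{ZK14}, which is Theorem~\ref{thm:main} below.
The following special case, which we also derive, shows what it says in practice.

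\begin{theorem}[\cite{ZK14}]
\label{thm:intro}
Let $T_1,\dots,T_t$ generate a nilpotent group of measure-preserving transformations of a probability space $(X,\cX,\mu)$, let $\mu(A)>0$, and let $q_{i,j}\colon\Z^m\to\Z$ be admissible generalized polynomials.
Then every FVIP system in $\Z^m$, and in particular every IP-system, takes a value in the set
\[
\Big\{n\in\Z^m:\mu\Big(\bigcap_{j=1}^s T_1^{q_{1,j}(n)}\cdots T_t^{q_{t,j}(n)}A\Big)>0\Big\}.
\]
\end{theorem}

We keep the outer frame of \cite{FK78,FK85,BM00,ZK14}: a proper factor with the multiple recurrence property is enlarged by means of a mixing theorem and a coloring theorem.
The simplification comes from three changes inside this frame.
\begin{enumerate}
\item In place of relatively almost periodic functions we use functions $f$ such that $f\otimes f$ is dominated by a rigid positive kernel.
By the Schur product theorem they form an algebra, and their conditional correlations are bounded by plain integrals of kernels.
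Multiple mixing becomes a single inequality on one fixed space (Proposition~\ref{prop:kernel}).
No approximation of compact orbits and no iterated fiber products enter its proof.
\item The theorem on commuting projections \cite[\S4]{ZK14}, with its preparation on Hirsch length and finite index subgroups, is not needed.
A short argument about a maximal subgroup having a rigid vector suffices (Theorem~\ref{thm:dichotomy}).
\item The polynomial inductions are run on the largest element of a system in a fixed well-ordering (Lemma~\ref{lem:order}).
The only algebra behind this is Lemma~\ref{lem:series}.
In particular, we do not use the theorem that polynomial maps form a group.
\end{enumerate}
In addition, as Schnell \cite{Sch07} did for single recurrence, we take all limits along one idempotent ultrafilter, so that there is no need to keep track of sub-IP-rings.

Our maximal subgroups need not be normal.
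As in Leibman's structure theorem \cite{Lei98}, the enlarged factor is a relatively independent join of $\sigma$-algebras that are permuted by the group.
Here we depart from \cite{ZK14} out of necessity: primitive extensions in the sense used there do not always exist (Example~\ref{ex:swap}).

No recurrence or partition theorem is assumed.
Apart from basic measure theory and functional analysis, we use the existence of idempotent ultrafilters \cite{HS12}, disintegration of measures \cite[Chapter~5]{Fur81}, and the fact that all subgroups of a finitely generated nilpotent group are finitely generated \cite{KM79}.
To deduce Theorem~\ref{thm:intro} we also use that a free nilpotent group of finite rank embeds into a group of upper unitriangular integer matrices \cite{KM79}.

Groups act on the left, $cf=f\circ c\inv$, and all functions and Hilbert spaces are real.
The right actions of \cite{ZK14} are converted by $cx=xc\inv$.

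\setcounter{tocdepth}{1}
\tableofcontents

\section{Polynomial mappings along an ultrafilter}
\label{sec:poly}

\subsection{Idempotent ultrafilters}
Let $\Fin$ be the set of non-empty finite subsets of $\N=\{1,2,\dots\}$.
Write $\beta<\alpha$ if $\max\beta<\min\alpha$, and let $\Fin^m_<$ be the set of increasing $m$-tuples.
Given $\alpha_1,\alpha_2,\dots\in\Fin$, put $\alpha_\beta=\bigcup_{i\in\beta}\alpha_i$ and $\alpha_\vb=(\alpha_{\beta_1},\dots,\alpha_{\beta_m})$.

The ultrafilters on the semigroup $(\Fin,\cup)$ that contain every set $\{\alpha:\alpha>\beta\}$ form a compact right topological semigroup, so one of them is idempotent.
We fix such an ultrafilter $p$ and say that a property holds for \emph{most} $\alpha$ if it holds on a member of $p$.
``For most $(\alpha_1,\dots,\alpha_m)$'' means ``for most $\alpha_1$, \dots, for most $\alpha_m$'', in this order.
Limits are taken along $p$, and $\lim_\va=\lim_{\alpha_1}\cdots\lim_{\alpha_m}$.
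Idempotency says that $\lim_\beta\lim_\alpha a(\beta\cup\alpha)=\lim_\alpha a(\alpha)$ for every bounded function $a$.
By iteration,
\begin{equation}
\label{eq:idem}
\lim_\va a(\alpha_\vb)=\lim_\va a(\va)
\qquad\text{for all bounded $a\colon\Fin^m\to\R$ and all $\vb\in\Fin^m_<$.}
\end{equation}
Another direct consequence of idempotency is that for $\cU\in p$ the set
\begin{equation}
\label{eq:star}
\cU^*=\{\beta\in\cU:\beta\cup\alpha\in\cU\text{ for most }\alpha\}
\end{equation}
belongs to $p$, and that every $\beta\in\cU^*$ satisfies $\beta\cup\alpha\in\cU^*$ for most $\alpha$.

An \emph{IP-ring} is a set $\Fin'=\{\alpha_\beta:\beta\in\Fin\}$ with $\alpha_1<\alpha_2<\cdots$.
The \emph{IP-limit} of $a$ along $(\Fin')^m_<$ is the ordinary limit of $a(\alpha_\vb)$, $\vb\in\Fin^m_<$, as $\min\beta_1\to\infty$.
The following form of the Milliken--Taylor theorem is used only to translate the final result.

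\begin{lemma}
\label{lem:IP}
For every bounded $a\colon\Fin^m\to\R$ there is an IP-ring along which $a$ has the IP-limit $\lim_\va a(\va)$.
\end{lemma}
\begin{proof}
Let $a_{n,\vb}(\alpha_1,\dots,\alpha_n)$ be the limit of $a(\alpha_\vb)$ in the variables $\alpha_i$, $i>n$.
By idempotency this function depends only on the sets $\beta_k\cap[1,n]$ and on which $\beta_k$ have an element beyond $n$.
So for each $n$ there are finitely many such functions.
Since $\lim_{\alpha_n}a_{n,\vb}=a_{n-1,\vb}$, we can choose $\alpha_1<\alpha_2<\cdots$ successively so that $\abs{a_{n,\vb}-a_{n-1,\vb}}\le2^{-n}$ at the chosen point for all $\vb$.
Summing over $\min\beta_1\le n\le\max\beta_m$ and using \eqref{eq:idem}, we get $\abs{a(\alpha_\vb)-\lim a}\le2^{1-\min\beta_1}$.
\end{proof}

\subsection{VIP groups}
Let $G$ be a nilpotent group.
For $g\colon\Fin\to G$ and $\beta\in\Fin$ define the \emph{shift} and the \emph{derivative} by
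\[
\sigma_\beta g(\alpha)=g(\beta\cup\alpha)g(\beta)\inv,
\qquad
D_\beta g=g\inv\sigma_\beta g .
\]
We identify two maps if they agree for most $\alpha$, and tacitly fix a representative when individual values are needed.
By idempotency, identified maps have the same shift and derivative for most $\beta$.
Write $\deg g\le0$ if $g=1$, and $\deg g\le d+1$ if $\deg D_\beta g\le d$ for most $\beta$.

\begin{definition}
\label{def:VIP}
A \emph{VIP group} in $G$ is a group $F$ of maps $\Fin\to G$, under pointwise multiplication, such that
\begin{enumerate}
\item $cFc\inv=F$ for every constant $c\in G$,
\item for every $g\in F$ we have $D_\beta g\in F$ for most $\beta$,
\item the degrees of the elements of $F$ are bounded.
\end{enumerate}
If $F$ is finitely generated, we call it an \emph{FVIP group} and its elements \emph{FVIP systems}.
\end{definition}

Every (F)VIP group in the sense of \cite{ZK14} is one in this sense.
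Indeed, the definition there includes (1) and (2).
It also asks that the maps be polynomial with respect to a filtration of some length $d$ and trivial at $\emptyset$.
Each derivative then moves the values one step down the filtration, so that $D_{\beta_d}\cdots D_{\beta_1}g(\alpha)=1$ whenever $\beta_1<\dots<\beta_d<\alpha$.
This gives (3).

\begin{lemma}
\label{lem:series}
Every VIP group has a series $F=F_0\ge\dots\ge F_n=\{1\}$ of normal subgroups, invariant under conjugation by constants, such that for all $l<n$ and $g\in F_l$ the following holds.
\begin{enumerate}
\item $cgc\inv\in gF_{l+1}$ for every $c\in G$.
\item For most $\beta$ we have $D_\beta g\in F_{l+1}$, and conjugation by the constant $g(\beta)$ acts trivially on $F/F_{l+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $G=G_1\ge\dots\ge G_{s+1}=\{1\}$ be the lower central series, and let $d\geq1$ bound the degrees in $F$.
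For $0\le k\le d$ let $F_{j,k}$ consist of those $g\in F$ that take values in $G_j$ and have degree at most $k$ modulo $G_{j+1}$.
Since $G_j/G_{j+1}$ is central in $G/G_{j+1}$, this is a subgroup that is invariant under conjugation by $F$ and by $G$.
We take the series
\[
F=F_{1,d}\ge\dots\ge F_{1,0}=F_{2,d}\ge\dots\ge F_{s,0}=\{1\}.
\]
Let $g\in F_{j,k}$ with $k\ge1$.
For most $\beta$ we have $D_\beta g\in F_{j,k-1}$ and $g(\beta)\in G_j$.
The commutators of $g$ with constants, and of such $g(\beta)$ with elements of $F$, belong to $F$ and take values in $G_{j+1}$.
So they lie in $F_{j,0}\le F_{j,k-1}$.
\end{proof}

\subsection{PET induction as a well-ordering}
The next lemma is our version of Bergelson's PET induction \cite{Ber87}.
We will apply it to singletons and to cosets.

\begin{lemma}
\label{lem:order}
There is a well-ordering $\prec$ of the non-empty subsets of $F$ with the following property.
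If $\omega\prec\omega_0$, then there is an $l<n$ such that $\omega F_l=\omega_0F_l$ and such that $\omega'\prec\omega_0$ whenever $\omega'F_{l+1}=\omega F_{l+1}$.
\end{lemma}
\begin{proof}
Start with any well-ordering of the subsets of $F$, and let $\prec$ compare the sequences $(\omega F_0,\omega F_1,\dots,\omega F_n)$ lexicographically.
Such a sequence begins with $F$ and ends with $\omega$, and each entry determines the earlier ones.
Let $l+1$ be the first place at which the sequences of $\omega$ and $\omega_0$ differ.
\end{proof}

\subsection{Polynomial expressions}
Following \cite{BM00,ZK14}, put $\PE0=\{1\}$ and let $\PE{m+1}$ consist of the maps
\begin{equation}
\label{eq:PE}
S(\va,\alpha)=W^{\va}(\alpha)\,S'(\va),
\qquad S'\in\PE m,\quad W^\va\in F\text{ for each }\va\in\Fin^m .
\end{equation}
Again we identify maps that agree for most values of the arguments.
Thus only increasing tuples matter, and it suffices that $W^\va\in F$ for most $\va$.
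Since constants normalize $F$, induction on $m$ shows that $\PE m$ is a group.
Taking $W^\va=1$ embeds it into $\PE{m+1}$.
We denote the nilpotent group $\bigcup_m\PE m$ by $\Gamma$.
For $S\in\PE m$ and $\vb\in\Fin^m_<$ define the substitution $S[\vb](\va)=S(\alpha_\vb)$.

The idea of regarding substitutions as polynomials with values in $\Gamma$ is taken from \cite{ZK14}.

\begin{lemma}
\label{lem:subst}
Let $k\ge0$ and let $W^{\alpha_1,\dots,\alpha_k}$ be a family of elements of $F$.
For $\min\beta>k$ the map
\[
v(\beta)\colon\va\mapsto W^{\alpha_1,\dots,\alpha_k}(\alpha_\beta)
\]
belongs to $\Gamma$.
The maps $v$ obtained in this way form a VIP group $V$ in $\Gamma$.
\end{lemma}
\begin{proof}
We omit the superscripts.
The first claim is clear if $\beta$ is a singleton.
It follows in general by induction on $\abs\beta$: if $\beta=\beta'\cup\{b\}$ with $\beta'<\{b\}$, then
\[
W(\alpha_\beta)=(\sigma_{\alpha_{\beta'}}W)(\alpha_b)\,W(\alpha_{\beta'}),
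\]
and $\sigma_{\alpha_{\beta'}}W\in F$ for most $\va$ by \eqref{eq:idem}.
Since $k$ can be increased at will, $V$ is a group that is normalized by $\Gamma$.
Finally, for $\min\beta'>k$ the derivative $D_{\beta'}v$ is associated with the family $D_{\alpha_{\beta'}}W$.
For most $\va$ the latter lies in $F$, and it has degree at most $d-1$ if $W$ has degree at most $d\geq1$.
So $V$ is closed under derivatives and obeys the same degree bound as $F$.
\end{proof}

For $S$ as in \eqref{eq:PE} and fixed $\vb\in\Fin^m_<$ we therefore have
\begin{equation}
\label{eq:subst}
S[\vb,\beta]=v(\beta)\,S'[\vb]\quad\text{for all }\beta>\beta_m,\qquad\text{where }v\in V.
\end{equation}
In particular $\Gamma$ is closed under substitutions.

\section{Topological recurrence and colorings}
\label{sec:top}
The following theorem is essentially due to Bergelson and Leibman \cite{BL03}; see also \cite{ZK14,JR17}.
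The proof is the color focusing argument with open sets from \cite{BPT89}, organized by Lemma~\ref{lem:order}.
Finite generation is not needed in this section.

\begin{theorem}
\label{thm:top}
Let $G$ act minimally by homeomorphisms on a compact Hausdorff space $\Omega$, and let $\cS$ be a non-empty finite subset of a VIP group $F$ in $G$.
If $U\subset\Omega$ is open and non-empty, then $\bigcap_{g\in\cS}g(\beta)U\ne\emptyset$ for most $\beta$.
\end{theorem}
\begin{proof}
We induct on the $\prec$-largest element $h$ of $\cS$, for all $U$ at once.
Write $\cS=\{h\}\cup h\cR$ with $1\notin\cR$.
We may assume that $\cR\ne\emptyset$.
Suppose for a contradiction that for most $\beta$
\begin{equation}
\label{eq:empty}
U\cap\bigcap_{g\in\cR}g(\beta)U=\emptyset .
\end{equation}
By minimality $\Omega=\bigcup_{c\in C}cU$ for a finite set $C\subset G$.
Let $\cR'$ be the family of maps $cgc\inv$ with $g\in\cR$, $c\in C$.
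For each $g\in\cR$ Lemma~\ref{lem:order} gives an $l$ such that $g\in F_l$ and all elements of $hgF_{l+1}$ precede $h$.
Hence, by Lemma~\ref{lem:series}, for most $\beta$
\begin{equation}
\label{eq:smaller}
hg\prec h\quad\text{and}\quad h\,\sigma_\beta g\prec h\qquad\text{for all }g\in\cR'.
\end{equation}
Let $\cU\in p$ be a set on which \eqref{eq:empty} and \eqref{eq:smaller} hold.

We construct $\beta_1,\beta_2,\ldots\in\Fin$ and non-empty open sets $U_0,U_1,\dots$, each contained in some $cU$ with $c\in C$, such that
\[
\beta_{ij}:=\beta_{i+1}\cup\dots\cup\beta_j\in\cU^*
\quad\text{and}\quad
U_j\subset g(\beta_{ij})U_i
\qquad(i<j,\ g\in\cR').
\]
Let $U_0$ be any of the sets $cU$, and suppose that the construction has reached $U_j$.
By \eqref{eq:smaller} and the induction hypothesis, for most $\beta$ the open set
\[
U'=\bigcap_{g\in\cR'}\Big(g(\beta)U_j\cap\bigcap_{i<j}\sigma_{\beta_{ij}}g(\beta)U_j\Big)
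\]
is non-empty, because $h(\beta)U'$ is.
By \eqref{eq:star} we can choose such a $\beta=\beta_{j+1}$ with $\beta_{i,j+1}\in\cU^*$ for all $i\le j$.
Let $U_{j+1}$ be a non-empty set of the form $U'\cap cU$.
The required inclusions follow from $\sigma_{\beta_{ij}}g(\beta_{j+1})\,g(\beta_{ij})=g(\beta_{i,j+1})$.

Two sets $U_i,U_j$ with $i<j$ lie in the same $cU$.
For $g\in\cR$ we get $U_j\subset cg(\beta_{ij})c\inv U_i\subset cg(\beta_{ij})U$.
So $c\inv U_j$ is contained in the left-hand side of \eqref{eq:empty} for $\beta=\beta_{ij}\in\cU$, a contradiction.
\end{proof}

\begin{corollary}
\label{cor:color}
Let $F$ be a VIP group, $S_1,\dots,S_t\in\PE m$, and $q\in\N$.
There is a finite set $\cL\subset\Gamma\times\Fin^m_<$ such that for every $q$-coloring of $\Gamma$ one of the sets $\{RS_i[\vb]:1\le i\le t\}$, $(R,\vb)\in\cL$, is monochrome.
\end{corollary}
\begin{proof}
The space of $q$-colorings is compact, so it suffices to find a suitable pair $(R,\vb)$ for each coloring $\chi$.
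Let $\Gamma$ act on colorings by $(R\chi)(S)=\chi(R\inv S)$, and let $\Omega$ be a minimal subset of the orbit closure of $\chi$.
Choose a color $a$ such that $U=\{\chi'\in\Omega:\chi'(1)=a\}$ is non-empty.

Then $\bigcap_iS_i[\vb]U\ne\emptyset$ for some $\vb$.
This follows by induction on $m$: write $S_i[\vb,\beta]=v_i(\beta)S_i'[\vb]$ as in \eqref{eq:subst}, and apply Theorem~\ref{thm:top} to $v_1,\dots,v_t\in V$ and the open set $\bigcap_iS_i'[\vb]U$.
Thus some $\chi'\in\Omega$ gives all $S_i[\vb]$ the color $a$.
So does some translate $R\inv\chi$.
\end{proof}

\section{FVIP groups and rigid vectors}
\label{sec:fvip}

\subsection{Maximal rigid subgroups}
We need the van der Corput lemma for idempotent ultrafilters, with the proof given in \cite{Sch07}.

\begin{lemma}
\label{lem:vdC}
If $(u_\alpha)$ is a bounded family in a Hilbert space and $\lim_\beta\lim_\alpha\ip{u_{\beta\cup\alpha},u_\alpha}=0$, then $u_\alpha\to0$ weakly.
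\end{lemma}
\begin{proof}
Let $u$ be the weak limit.
By \eqref{eq:idem}, each of the vectors $v_i=u_{\alpha_i\cup\dots\cup\alpha_N}$, $1\le i\le N$, tends weakly to $u$, and $\lim_\va\ip{v_i,v_j}=0$ for $i\ne j$.
Hence $\norm u^2\le\lim_\va\norm{\frac1N\sum_iv_i}^2\le\frac1N\sup_\alpha\norm{u_\alpha}^2$ for every $N$.
\end{proof}

Let $F$ be an FVIP group in $G$, and let $G$ act on a Hilbert space $\cH$ by orthogonal operators.
A vector $v$ is \emph{$g$-rigid} if $\lim_\alpha\norm{g(\alpha)v-v}=0$, or equivalently if $g(\alpha)v\to v$ weakly.
The elements $g\in F$ with this property form a subgroup.
For $K\le F$ we call $v$ \emph{$K$-rigid} if it is $g$-rigid for all $g\in K$.
Such vectors form a closed subspace $\cH_K$, and $c\cH_K=\cH_{cKc\inv}$ for $c\in G$.

Let $\cK$ be the set of maximal elements among the subgroups $K\le F$ with $\cH_K\ne0$.
It is invariant under conjugation by constants.
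It is non-empty if $\cH\ne0$, because ascending chains of subgroups of $F$ stabilize.
The next result replaces the projection theorems of \cite{BFM96,BHM06,ZK14}; the case distinction according to the derivatives comes from \cite{BFM96}.

\begin{theorem}
\label{thm:dichotomy}
If $K\in\cK$, $g\in F\setminus K$, and $v\in\cH_K$, then $g(\alpha)v\to0$ weakly.
\end{theorem}
\begin{proof}
We prove this for $g\in F_l\setminus K$ by descending induction on $l$, the case $l=n$ being vacuous.
Let $P$ be the weak operator limit of $g(\alpha)$, and put $w=Pv$.
We have
\[
g(\beta\cup\alpha)=g(\alpha)g(\beta)e_\beta(\alpha),
\qquad\text{where }e_\beta=g(\beta)\inv(D_\beta g)\,g(\beta),
\]
and $e_\beta\in F_{l+1}$ for most $\beta$.
If $e_\beta\notin K$ for most $\beta$, then for these $\beta$ the induction hypothesis gives
\[
\lim_\alpha\ip{g(\beta\cup\alpha)v,g(\alpha)v}=\lim_\alpha\ip{e_\beta(\alpha)v,g(\beta)\inv v}=0 ,
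\]
and $w=0$ by Lemma~\ref{lem:vdC}.

Otherwise $e_\beta\in K$ for most $\beta$.
Taking weak limits we find $w=\lim_\beta\lim_\alpha g(\alpha)g(\beta)v=Pw$.
So $w$ is $g$-rigid, and
\[
\norm w^2=\lim_\alpha\ip{g(\alpha)v,g(\alpha)w}=\ip{v,w}=\lim_\beta\ip{v,g(\beta)v}.
\]
Suppose that $w\ne0$.
Then for most $\beta$ the constant $c=g(\beta)$ satisfies $\ip{cv,v}\ne0$ and acts trivially on $F/F_{l+1}$.
For each $k\in K$ the commutator $e=c\inv kck\inv$ then lies in $F_{l+1}$, and
\[
\lim_\alpha\ip{e(\alpha)v,c\inv v}=\lim_\alpha\ip{ck(\alpha)\inv v,k(\alpha)\inv v}=\ip{cv,v}\ne0 .
\]
The induction hypothesis forces $e\in K$.
Thus $K\le cKc\inv$, and so $cv\in\cH_K$.
Taking the weak limit in $\beta$ we get $w\in\cH_K$.
Now $w$ is rigid for the group generated by $K$ and $g$, contrary to the maximality of $K$.
\end{proof}

\subsection{Generalized polynomials}
This subsection serves only to deduce Theorem~\ref{thm:intro} from Theorem~\ref{thm:main}.
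The \emph{generalized polynomials} form the smallest ring of functions $\Z^m\to\Z$ that contains $\Z[x_1,\dots,x_m]$ and is closed under the operations $(q_i)_i\mapsto\floor{\sum_ic_iq_i}$ with $c_i\in\R$.
The \emph{admissible} ones form the smallest ideal of this ring that contains $x_1,\dots,x_m$ and is closed under the operations $(q_i)_i\mapsto\floor{\sum_ic_iq_i+\kappa}$ with $c_i\in\R$, $0<\kappa<1$.
The next lemma and the idea of its proof are from \cite{BHM06,ZK14}.

\begin{lemma}
\label{lem:genpoly}
If $(n_\alpha)$ is an FVIP system in $\Z^m$ and $q$ is an admissible generalized polynomial, then $(q(n_\alpha))$ is an FVIP system in $\Z$.
\end{lemma}
\begin{proof}
For integer-valued maps $u,v$ we have
\[
D_\beta(uv)=D_\beta u\cdot\sigma_\beta v+u\cdot D_\beta v+u(\beta)\sigma_\beta v+v(\beta)\sigma_\beta u .
\]
By induction this gives $\deg uv\le\deg u+\deg v$.
It also shows that two FVIP groups in $\Z$, together with the products of their elements, generate an FVIP group.
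So the set $\cP$ of FVIP systems in $\Z$ is an ideal in the ring $\cP+\Z$.
It contains the coordinates of $(n_\alpha)$.

A real-valued map $w$ of finite degree tends to $0$ in $\R/\Z$.
This follows by induction on the degree, since $\lim_\beta\lim_\alpha D_\beta w(\alpha)=-\lim_\alpha w(\alpha)$ in $\R/\Z$.
Hence on such maps rounding to the nearest integer, $w\mapsto\nint w$, is additive and satisfies $D_\beta\nint w=\nint{D_\beta w}$ for most $\beta$.
It therefore takes FVIP groups in $\R$ to FVIP groups in $\Z$.
In particular $\nint w\in\cP$ whenever $w=\sum_ic_iu_i$ with $u_i\in\cP$, $c_i\in\R$.
For $\kappa\in\R$ the bounded integer $\floor{w+\kappa}-\nint w$ has the same value for most $\alpha$, and this value is $0$ if $0<\kappa<1$.
It follows that $(q(n_\alpha))\in\cP+\Z$ for every generalized polynomial $q$, and then that $(q(n_\alpha))\in\cP$ for every admissible one.
\end{proof}

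\begin{lemma}
\label{lem:matrix}
Let $G$ be generated by upper unitriangular integer matrices $T_1,\dots,T_t$, and let $M$ be an FVIP group in $\Z$.
Then the maps $cT_i^uc\inv$, where $c\in G$ and $u\in M$, generate an FVIP group $F$ in $G$.
\end{lemma}
\begin{proof}
The constants and the maps $T_i^u$ generate a finitely generated nilpotent group in which $F$ is normal.
So $F$ is finitely generated and normalized by $G$.
Property (2) of Definition~\ref{def:VIP} follows from
\[
\sigma_\beta(cT_i^uc\inv)=cT_i^{\sigma_\beta u}c\inv,
\qquad
\sigma_\beta(gh)=\sigma_\beta g\cdot g(\beta)(\sigma_\beta h)g(\beta)\inv .
\]

Let $d\ge1$ bound the degrees in $M$.
For $l\geq0$ let $I_l$ be the additive group of matrix-valued maps whose $(a,b)$ entry has degree at most $(b-a)d-l$, the entry being zero if this number is not positive.
Then $I_kI_l\subset I_{k+l}$.
Multiplication by a constant upper triangular matrix preserves $I_l$, and maps it into $I_{l+1}$ if the diagonal is zero.
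So $1+I_0$ is a group normalized by $G$.
It contains $T_i^u=\sum_k\binom uk(T_i-1)^k$, and hence $F$.
If $g=1+x$ with $x\in I_l$, then for most $\beta$ the map
\[
\alpha\mapsto g(\beta\cup\alpha)-g(\alpha)g(\beta)=\big(x(\beta\cup\alpha)-x(\alpha)-x(\beta)\big)-x(\alpha)x(\beta)
\]
lies in $I_{l+1}$, so that $D_\beta g\in1+I_{l+1}$.
Since $I_l=0$ for large $l$, the degrees in $F$ are bounded.
\end{proof}

\section{Measurable recurrence}
\label{sec:meas}
Until Theorem~\ref{thm:main}, $G$ is a countable nilpotent group acting by measure-preserving transformations on a standard probability space $(X,\cX,\mu)$, and $F$ is an FVIP group in $G$.
A \emph{factor} is a $G$-invariant sub-$\sigma$-algebra, taken modulo null sets.

Fix a factor $\cY\neq\cX$, with conditional expectation $\E$ and conditional measures $\mu_y$, $y\in X$.
We have $\mu_{cy}=c_*\mu_y$ almost everywhere, so the diagonal action of $G$ preserves the measure $\tilde\mu=\int\mu_y\otimes\mu_y\,d\mu(y)$ on $X^2$.
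The norms of $L^2(\mu_y)$ and $L^2(\mu_y\otimes\mu_y)$ are denoted by $\norm\cdot_y$, and those of $L^2(\mu)$ and $L^2(\tilde\mu)$ by $\norm\cdot$.

\subsection{Positive kernels}
A \emph{kernel} is a function $H\in L^\infty(\tilde\mu)$, and $\int H$ stands for $\int H\,d\tilde\mu$.
For almost every $y$ it defines an integral operator $H_y$ on $L^2(\mu_y)$ with Hilbert--Schmidt norm $\norm H_y$.
We call $H$ \emph{positive} if almost every $H_y$ is symmetric and positive semidefinite, and write $H\kle H'$ if $H'-H$ is positive.
Products of kernels are always pointwise products.

A positive kernel has non-negative integral, since $\int H=\int\ip{H_y1,1}\,d\mu(y)$.
The product of two positive kernels is positive.
This is the Schur product theorem: if $\sum_k\lambda_ke_k\otimes e_k$ is the spectral decomposition of $H'_y$, then for bounded $v$
\[
\ip{(HH')_yv,v}=\sum_k\lambda_k\ip{H_y(e_kv),e_kv}\ge0 .
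\]
Consequently, \emph{inequalities between positive kernels can be multiplied and integrated}.

Let $Q_y$ be the orthogonal projection of $L^2(\mu_y)$ onto the functions with mean zero.
Define the kernel $H^\circ$ by $H^\circ_y=Q_yH_yQ_y$, that is, by subtracting the conditional mean in each variable.
The map $H\mapsto H^\circ$ preserves $\kle$, commutes with $G$, and extends to an orthogonal projection on $L^2(\tilde\mu)$.
From now on $\cH$ is the range of this projection, and $\cK$ is the associated set of subgroups from Section~\ref{sec:fvip}.
Elements of $\cH$ are called \emph{centered}; they have integral zero.
Note that $(f\otimes f)^\circ=(f-\E f)\otimes(f-\E f)$.
In particular $\cH\ne0$.

Finally, let $\bar H$ be the kernel that is constant on each fiber with value $\ip{H_y1,1}$.
Splitting $v\in L^2(\mu_y)$ into $Q_yv$ and a constant, we see that
\begin{equation}
\label{eq:split}
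H\kle2H^\circ+2\bar H\qquad\text{for every positive kernel }H .
\end{equation}

\subsection{A larger factor}
\begin{definition}
For $K\in\cK$ let $\cA_K$ be the set of all $f\in L^\infty(\mu)$ such that $f\otimes f\kle H$ for some $K$-rigid kernel $H$.
Let $\cZ_K$ be the $\sigma$-algebra generated by $\cA_K$, and put $\cZ=\bigvee_{K\in\cK}\cZ_K$.
\end{definition}
The condition $f\otimes f\kle H$ is the classical test for membership in a reproducing kernel Hilbert space \cite{Aro50}.
The sets $\cA_K$ play a role similar to that of Tao's algebras of uniformly almost periodic functions \cite{Tao06}.

\begin{lemma}
\label{lem:Z}
Each $\cA_K$ is an algebra that contains $L^\infty(\cY)$ and is dense in $L^2(\cZ_K)$.
The $\sigma$-algebra $\cZ$ is a factor that strictly contains $\cY$.
\end{lemma}
\begin{proof}
Sums and products of $K$-rigid kernels are $K$-rigid.
If $f\otimes f\kle H$ and $f'\otimes f'\kle H'$, then
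\[
(f+f')\otimes(f+f')\kle2H+2H',\qquad ff'\otimes ff'\kle HH' .
\]
For $f\in L^\infty(\cY)$ we can take the constant kernel $\norm f_\infty^2$.
So $\cA_K$ is a unital algebra of bounded functions, and such an algebra is dense in the $L^2$ space of the $\sigma$-algebra it generates.
Since $c\cA_K=\cA_{cKc\inv}$, the join $\cZ$ is a factor.

Pick $K\in\cK$ and $0\ne H\in\cH_K$.
Truncation at a large height and centering both preserve rigidity, so we may assume that $H$ is bounded.
There is a function $\phi$ with $\abs\phi\le1$ such that $f(x)=\int H(x,x')\phi(x')\,d\mu_x(x')$ is non-zero.
Since $\E f=0$, the function $f$ is not $\cY$-measurable.
On almost every fiber $\ip{f,v}^2=\ip{\phi,H_y^*v}^2\le\norm{H_y^*v}_y^2$, that is,
\[
f\otimes f\kle H',\qquad\text{where }H'(x,x')=\int H(x,z)H(x',z)\,d\mu_x(z).
\]
The kernel $H'$ is $K$-rigid, because $\norm{cH'-H'}\le2\norm H_\infty\norm{cH-H}$ for $c\in G$.
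Thus $f\in\cA_K$.
\end{proof}

The following example, which is not used later, explains why several subgroups $K$ have to be considered at once.

\begin{example}
\label{ex:swap}
Let $\Lambda$ be the vector space over $\Z/2\Z$ with basis $(e_i)_{i\in\N}$, and let $X_1=X_2=\{0,1\}^\Lambda$ be the Bernoulli shift.
The $2$-step nilpotent group $G=(\Lambda\times\Lambda)\rtimes\Z/2\Z$ acts on $X_1\times X_2$, the last factor by exchanging the coordinates.
The maps $g_1(\alpha)=(\sum_{i\in\alpha}e_i,0)$ and $g_2(\alpha)=(0,\sum_{i\in\alpha}e_i)$ are conjugate and generate an FVIP group.
Their weak limits are $\E(\cdot|X_2)$ and $\E(\cdot|X_1)$, respectively.

If $g_1$ is rigid on a $G$-invariant factor, then so is $g_2$, and the factor is trivial.
If $g_1$ is mixing on such a factor, then so is $g_2$, and every bounded $f$ with mean zero in the factor satisfies
\[
\norm{\E(f\cdot g_2(\beta)f\,|X_2)}^2=\ip{f,g_2(\beta)f}^2\to0 .
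\]
The left-hand side tends to $\int f(x_1,x_2)f(x_1,x_2')f(x_1',x_2)f(x_1',x_2')$, which vanishes only for $f=0$.
Hence the trivial factor has no proper primitive extension as defined in \cite[\S5.2]{ZK14}, and the existence statement in \cite[\S5.3]{ZK14} cannot be used in the form given there.
\end{example}

\subsection{Multiple mixing for kernels}
A \emph{term} is a triple $(g,K,H)$ in which $g\in F$, $K\in\cK$, and $H$ is a positive $K$-rigid kernel with $\abs H\le1$.
Its \emph{coset} is $gK$.
The coset determines $K$.
Replacing $g$ by another element of $gK$ changes $g(\alpha)H$ by a family that tends to zero in norm.

In the next proof the term with the largest coset is held still while the others are differenced, much as in Walsh's reduction \cite{Wal12}.

\begin{proposition}
\label{prop:kernel}
For every finite family of terms $(g_i,K_i,H_i)$ and every index $j$,
\begin{equation}
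\label{eq:kernel}
0\le\lim_\alpha\int\prod_ig_i(\alpha)H_i\le2\int\prod_{i\,:\,g_iK_i=g_jK_j}H_i .
\end{equation}
\end{proposition}
\begin{proof}
The lower bound holds by positivity.
For the upper bound we induct on the $\prec$-largest coset $\omega_0$ in the family.

\emph{Step 1: centering.}
Terms with the same coset can be merged by multiplying their kernels, so we may assume that the cosets are distinct.
By \eqref{eq:split} and $0\le\bar H_i\le1$,
\[
\int\prod_ig_i(\alpha)H_i
\le2\int g_j(\alpha)H_j^\circ\prod_{i\ne j}\big(2g_i(\alpha)H_i^\circ+2\big)
+2\int g_j(\alpha)\bar H_j\prod_{i\ne j}g_i(\alpha)H_i .
\]
The last integral is at most $\int\bar H_j=\int H_j$.
After expanding the first product on the right and rescaling, it remains to show that
\begin{equation}
\label{eq:zero}
\lim_\alpha\int\prod_ig_i(\alpha)H_i=0
\end{equation}
for every non-empty family of terms with centered kernels and distinct cosets $\preceq\omega_0$.
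This is clear for a single term, and it follows from the induction hypothesis if $\omega_0$ does not occur.
So let the cosets be $\omega_0,\omega_1,\dots,\omega_t$ with $t\ge1$.

\emph{Step 2: choice of representatives.}
An inclusion $\omega_0\subset\omega_1$ would give $K_0\le K_1$, hence $K_0=K_1$ by maximality, and hence $\omega_0=\omega_1$.
So there is an $h\in\omega_0\setminus\omega_1$.
For $i\ge1$ let $l_i$ be given by Lemma~\ref{lem:order} for $\omega_i\prec\omega_0$.
Since $h\in\omega_iF_{l_i}$, we may change notation so that
\[
\omega_i=hg_iK_i,\qquad g_0=1,\qquad g_i\in F_{l_i}\text{ for }i\ge1 .
\]
The set $I=\{i:g_i\notin K_i\}$ contains $1$ but not $0$.
For $J\subset I$ put $u^J_\alpha=\prod_{j\in J}g_j(\alpha)H_j$.
Since $h(\alpha)$ preserves $\tilde\mu$, the limit in \eqref{eq:zero} equals $\lim_\alpha\ip{u_\alpha^I,\prod_{i\notin I}H_i}$.
It therefore suffices to prove that $u^J_\alpha\to0$ weakly for every non-empty $J\subset I$.

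\emph{Step 3: differencing.}
We induct on $\abs J$.
The case $\abs J=1$ is Theorem~\ref{thm:dichotomy}, so let $\abs J\ge2$.
We have
\[
\ip{u^J_{\beta\cup\alpha},u^J_\alpha}
=\int\prod_{j\in J}(h\,\sigma_\beta g_j)(\alpha)\big(g_j(\beta)H_j\big)\cdot\prod_{j\in J}(hg_j)(\alpha)H_j .
\]
For most $\beta$ this is an integral of the kind appearing in \eqref{eq:kernel}, with the cosets
\[
\omega_j^\beta=h\,\sigma_\beta g_j\cdot\big(g_j(\beta)K_jg_j(\beta)\inv\big)
\quad\text{and}\quad\omega_j,\qquad j\in J .
\]
Lemma~\ref{lem:series} gives $\omega_j^\beta F_{l_j+1}=\omega_jF_{l_j+1}$ for most $\beta$.
So all these cosets precede $\omega_0$, and \eqref{eq:kernel} is available.

For $i\in J$ let $J_i=\{j\in J:\omega_j^\beta=\omega_i\}$; this is the same set for most $\beta$.
The sets $J_i$ are pairwise disjoint and there are at least two of them, so $J_i\ne J$ for some $i$.
Applying \eqref{eq:kernel} at the coset $\omega_i$ we obtain, for most $\beta$,
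\[
0\le\lim_\alpha\ip{u^J_{\beta\cup\alpha},u^J_\alpha}
\le2\int H_i\prod_{j\in J_i}g_j(\beta)H_j=2\ip{H_i,u_\beta^{J_i}} .
\]
If $J_i=\emptyset$, the right-hand side vanishes because $H_i$ is centered.
Otherwise it tends to zero by the induction on $\abs J$.
Lemma~\ref{lem:vdC} completes the proof.
\end{proof}

\subsection{Relative independence}
From here on we often write $S$ for $S(\va)$.
For $K\in\cK$ and $S,S'\in\Gamma$ let
\[
S\sim_KS'\quad:\Longleftrightarrow\quad\lim_\va\norm{SH-S'H}=0\text{ for every $K$-rigid kernel }H .
\]
This equivalence relation is preserved by left multiplication and, in view of \eqref{eq:idem}, by substitutions.
Two pairs $(S,K)$ and $(S',K')$ are \emph{separated} if $K\ne K'$ or $S\not\sim_KS'$.

\begin{theorem}
\label{thm:indep}
Let $(S_i,K_i)\in\PE m\times\cK$ be finitely many pairwise separated pairs, and let $f_i\in L^\infty(\cZ_{K_i})$.
Then
\[
\lim_\va\norm[\Big]{\E\prod_iS_if_i-\prod_iS_i\E f_i}=0 .
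\]
In particular (for $m=0$), the $\sigma$-algebras $\cZ_K$, $K\in\cK$, are relatively independent over $\cY$.
\end{theorem}
\begin{proof}
Approximating one function at a time in $L^2$, we may assume that $f_i\in\cA_{K_i}$.
Split each $f_i$ into $\E f_i$ and $f_i-\E f_i$, expand, and pull the $\cY$-measurable factors out of $\E$.
It remains to show that $\norm{\E\prod_iS_if_i}\to0$ for a non-empty family in which all $\E f_i=0$.
After centering and rescaling we then have $f_i\otimes f_i\kle H_i$ with centered positive $K_i$-rigid kernels such that $\abs{H_i}\le1$.
Hence
\[
\norm[\Big]{\E\prod_iS_if_i}^2=\int\prod_iS_i(f_i\otimes f_i)\le\int\prod_iS_iH_i .
\]
We show by induction on $m$ that for such kernels the last integral tends to zero.
If $m=0$, the groups $K_i$ are distinct, and this is Proposition~\ref{prop:kernel} with all $g_i=1$.

For the induction step write $S_i(\va,\alpha)=W_i^\va(\alpha)S_i'(\va)$.
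For fixed $\va$ put $c_i=S_i'(\va)$ and consider the terms $(W_i^\va,c_iK_ic_i\inv,c_iH_i)$.
Let $I$ be the set of indices whose term has the same coset as the first term; this is the same set for most $\va$.
Proposition~\ref{prop:kernel} gives
\[
\lim_\va\lim_\alpha\int\prod_iS_iH_i\le2\lim_\va\int\prod_{i\in I}S_i'H_i .
\]
Let $i,j\in I$ with $K_i=K_j$, and let $H$ be a $K_j$-rigid kernel.
For most $\va$ the kernel $c_jH$ is rigid for $(W_i^\va)\inv W_j^\va$, and so $\lim_\alpha\norm{S_iH-S_jH}=\norm{S_i'H-S_j'H}$.
Therefore the pairs $(S_i',K_i)$, $i\in I$, are pairwise separated, and the induction hypothesis applies.
\end{proof}

\subsection{Lifting multiple recurrence}
\begin{definition}
A factor is \emph{SZ} if $\lim_\va\mu(\bigcap_{S\in\Phi}SB)>0$ for every set $B$ of positive measure in this factor and every finite set $\Phi\subset\Gamma$.
\end{definition}

Theorem~\ref{thm:indep} handles inequivalent expressions.
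Equivalent ones are handled by the coloring theorem, as in \cite{FK85,BM00,ZK14}.

\begin{lemma}
\label{lem:return}
Suppose that $\cY$ is SZ.
Let $S_1,\dots,S_t\in\PE m$, let $K_j\in\cK$ and $C_j\in\cZ_{K_j}$ for $1\le j\le r$, let $B\in\cY$ have positive measure, and let $\epsilon>0$.
Let $B(\va)\in\cY$ be the set of all $y\in\bigcap_iS_iB$ such that
\[
\mu_y(S_iC_j\mathbin\triangle S_kC_j)\le\epsilon\qquad\text{whenever }S_i\sim_{K_j}S_k .
\]
Then $\lim_\va\mu(B(\va))>0$.
\end{lemma}
\begin{proof}
Put $\eta=\sqrt\epsilon/6$.
Choose $f_j\in\cA_{K_j}$ so close to $1_{C_j}$ that the set
\[
B_0=\{y\in B:\norm{1_{C_j}-f_j}_y\le\eta\text{ for all }j\}
\]
has positive measure.
Choose $K_j$-rigid kernels $H_j$ with $f_j\otimes f_j\kle H_j$, and a common bound $M$ for all $\abs{f_j}$ and $\abs{H_j}$.

We use the following observation.
Let $L$ be a positive semidefinite operator on a Hilbert space with $\norm L_{HS}\le M$.
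Consider the vectors $v$ with $\norm v\le M$ such that $v\otimes v\kle L'$ for some $L'$ with $\norm{L'-L}_{HS}\le\eta^2$.
Then these vectors can be divided into $q=q(M,\eta)$ sets of diameter at most $4\eta$.
Indeed, the eigenvectors of $L$ with eigenvalues greater than $\eta^2$ span a space of dimension at most $M^2/\eta^4$.
The component $w$ of $v$ orthogonal to this space satisfies
\[
\norm w^4=\ip{v,w}^2\le\ip{L'w,w}\le2\eta^2\norm w^2 .
\]
So it suffices to divide the ball of radius $M$ in this space into sets of diameter at most $\eta$.

Let $\cL$ be given by Corollary~\ref{cor:color} for $q^r$ colors, and let $\Phi$ be the finite set of all $RS_i[\vb]$ with $(R,\vb)\in\cL$ and $1\le i\le t$.
Let $B'(\va)$ be the set of all $y\in\bigcap_{S\in\Phi}SB_0$ such that $\norm{SH_j-S'H_j}_y\le\eta^2$ whenever $S,S'\in\Phi$ and $S\sim_{K_j}S'$.
Each of these finitely many inequalities fails on a set whose measure tends to zero.
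Since $\cY$ is SZ, it follows that $\lim_\va\mu(B'(\va))>0$.

Fix $\va$ and a typical $y\in B'(\va)$.
For each $j$ and each $\sim_{K_j}$-class in $\Phi$, apply the observation to the vectors $Sf_j\in L^2(\mu_y)$ with $S$ in this class, taking for $L$ any one of the corresponding operators $(SH_j)_y$.
This yields $r$ colorings of $\Phi$ with $q$ colors each.
We extend their product arbitrarily to $\Gamma$.
If $S,S'\in\Phi$ have the same color and $S\sim_{K_j}S'$, then $\norm{Sf_j-S'f_j}_y\le4\eta$.
Since $y\in SB_0\cap S'B_0$, this gives $\mu_y(SC_j\mathbin\triangle S'C_j)\le(6\eta)^2=\epsilon$.

For some $(R,\vb)\in\cL$ all $RS_i[\vb]$ have the same color.
As $S_i\sim_{K_j}S_k$ implies $RS_i[\vb]\sim_{K_j}RS_k[\vb]$, we conclude that $R(\va)\inv y\in B(\alpha_\vb)$.
Hence
\[
\mu(B'(\va))\le\sum_{(R,\vb)\in\cL}\mu(B(\alpha_\vb)).
\]
By \eqref{eq:idem} the right-hand side tends to $\abs\cL\lim_\va\mu(B(\va))$.
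\end{proof}

\begin{proposition}
\label{prop:lift}
If $\cY$ is SZ, then so is $\cZ$.
\end{proposition}
\begin{proof}
Let $A\in\cZ$ have positive measure and let $S_1,\dots,S_t\in\PE m$.
The set $A$ can be approximated by finite disjoint unions of sets
\[
C=C_1\cap\dots\cap C_r,\qquad C_j\in\cZ_{K_j},\quad K_1,\dots,K_r\in\cK\text{ distinct}.
\]
So one such set satisfies $\mu(C\setminus A)<\mu(C)/(2t)$.
Hence there are $\delta>0$ and a set $B\in\cY$ of positive measure such that
\begin{equation}
\label{eq:dense}
\E1_C\ge\delta\quad\text{and}\quad\E1_{C\setminus A}\le\tfrac1{2t}\E1_C\qquad\text{on }B .
\end{equation}
Let $B(\va)$ be as in Lemma~\ref{lem:return} with $\epsilon=\delta^{rt}/(3rt)$.
For sets $E$ that depend on $\va$, define the finitely additive probability
\[
\nu(E)=\frac{\lim_\va\mu(E\cap B(\va))}{\lim_\va\mu(B(\va))} .
\]
It suffices to show that $\nu(\bigcap_iS_iA)>0$.

Fix $i$.
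For each $j$ the relation $S_k\sim_{K_j}S_{k'}$ partitions $\{1,\dots,t\}$.
Let $I_j$ contain one index from each class other than the class of $i$, and put
\[
E_i=\bigcap_j\bigcap_{k\in I_j}S_kC_j,\qquad e_i=\prod_j\prod_{k\in I_j}S_k\E1_{C_j} .
\]
We claim that
\[
\lim_\va\norm{\E(S_iu\cdot1_{E_i})-S_i\E u\cdot e_i}=0\qquad\text{for all }u\in L^2(\cZ).
\]
By linearity and density it is enough to consider a finite product $u=\prod_Ku_K$ with $u_K\in L^\infty(\cZ_K)$.
The pairs $(S_i,K)$, $K\in\cK$, and $(S_k,K_j)$, $k\in I_j$, are pairwise separated.
So the claim follows from Theorem~\ref{thm:indep}, which also gives $\E u=\prod_K\E u_K$.

We apply the claim to $u=1_C$ and $u=1_{C\setminus A}$ and integrate over $B(\va)\subset\bigcap_kS_kB$.
By \eqref{eq:dense} this gives
\[
\nu(S_iC\cap E_i)\ge\delta^{rt},\qquad
\nu(S_i(C\setminus A)\cap E_i)\le\tfrac1{2t}\nu(S_iC\cap E_i).
\]
The set $E=\bigcap_kS_kC$ is contained in $S_iC\cap E_i$.
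The difference is covered by $rt$ sets of the form $S_{k'}C_j\setminus S_kC_j$ with $S_{k'}\sim_{K_j}S_k$, and each of these has $\nu$-measure at most $\epsilon$.
Thus $\nu(E)\ge\frac23\nu(S_iC\cap E_i)>0$, and
\[
\nu(E\setminus S_iA)\le\nu(S_i(C\setminus A)\cap E_i)\le\tfrac3{4t}\nu(E).
\]
Summing over $i$ we obtain $\nu(\bigcap_iS_iA)\ge\nu(E)/4>0$.
\end{proof}

\subsection{The recurrence theorem}
We now drop the standing assumptions of this section.

\begin{theorem}[\cite{ZK14}]
\label{thm:main}
Let a nilpotent group $G$ act by measure-preserving transformations on an arbitrary probability space $(X,\cX,\mu)$, and let $F$ be an FVIP group in $G$.
If $S_0,\dots,S_t\in\PE m$ and $\mu(A)>0$, then there is an IP-ring $\Fin'\subset\Fin$ such that
\[
\IPlim_{\va\in(\Fin')^m_<}\mu\Big(\bigcap_{i=0}^tS_i(\va)A\Big)
=\lim_\va\mu\Big(\bigcap_{i=0}^tS_i(\va)A\Big)>0 .
\]
\end{theorem}
\begin{proof}
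By Lemma~\ref{lem:IP} only the positivity of the second limit has to be shown.
The group $F$ is countable.
We fix a representative of each of its elements and replace $G$ by the countable group generated by their values.
The equivariant map $x\mapsto(1_{cA}(x))_{c\in G}$ then allows us to replace $X$ by the standard space $\{0,1\}^G$.
We have to show that $\cX$ is SZ.

The trivial factor is SZ.
So is the join of any chain of SZ factors.
Indeed, let $A'$ be a set of positive measure in the join, and let $\Phi\subset\Gamma$ be finite and non-empty.
Since $A'$ can be approximated by sets from the chain, there is a factor $\cY$ in the chain such that $B=\{\E(1_{A'}|\cY)>1-1/(2\abs\Phi)\}$ has positive measure.
Then $\mu(\bigcap_{S\in\Phi}SA')\ge\frac12\mu(\bigcap_{S\in\Phi}SB)$ for every $\va$.

By Zorn's lemma there is a maximal SZ factor.
By Lemma~\ref{lem:Z} and Proposition~\ref{prop:lift} it equals $\cX$.
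\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
We may regard $T_1,\dots,T_t$ as the generators of a free nilpotent group $G$ acting on $X$, and hence as upper unitriangular integer matrices.
Let $(n_\alpha)$ be an FVIP system in $\Z^m$.
By Lemma~\ref{lem:genpoly} each of the maps $\alpha\mapsto q_{i,j}(n_\alpha)$ lies in an FVIP group in $\Z$, and the sum of these groups is again FVIP.
By Lemma~\ref{lem:matrix} the maps $\alpha\mapsto\prod_iT_i^{q_{i,j}(n_\alpha)}$, $1\le j\le s$, lie in one FVIP group in $G$.
Now apply Theorem~\ref{thm:main} with one variable.
\end{proof}

\end{document}
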